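\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Sp{\mathrm{Sp}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\st}[1]{\xrightarrow{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}

\title{Thin and arithmetic monodromy groups from Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We decide whether the monodromy group is thin or arithmetic for the $45$ non-hypergeometric Calabi--Yau operators which are Hadamard products of the ten classical elliptic period series: $12$ are thin and $33$ are arithmetic.
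We also prove an arithmeticity theorem for multiplicative convolutions in arbitrary rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A Zariski dense subgroup of an integral symplectic group is called \emph{arithmetic} if it has finite index, and \emph{thin} otherwise.
Deciding which case occurs for a given monodromy group is a basic problem in the theory of thin groups \cite{Sar}.
For the fourteen hypergeometric families of Calabi--Yau $3$-folds the answer is known.
Seven groups are thin by Brav--Thomas \cite{BT}, and seven are arithmetic by Singh--Venkataramana \cite{SV} and Singh \cite{Sin}.

Hofmann and van Straten \cite{HvS} asked the same question for the other Calabi--Yau operators in the table \cite{AESZ}.
They found six arithmetic cases by computer, and put forward a numerical criterion as a guess.
Further arithmetic and thin cases have been found among double octics \cite{Chm1, Chm2, DO}.
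Filip \cite{Fil} gave a Hodge theoretic condition which implies thinness, and classified the hypergeometric equations satisfying it.
\vspace{3mm}

We answer the question for the Hadamard products
\[
\sum a_nz^n * \sum b_nz^n=\sum a_nb_nz^n
\]
of the following ten series, named as in \cite{AZ}.
The \emph{hypergeometric} series $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ are ${}_2F_1(\sigma,1-\sigma;1;z)$ with $\sigma=\frac12,\frac13,\frac14,\frac16$, up to a rescaling of $z$ which plays no role here.
The \emph{sporadic} series $\sum u_nz^n$ are defined by $u_0=1$ and
\[
(n+1)^2u_{n+1}=(c_1n^2+c_1n+c_0)u_n-c_2n^2u_{n-1},
\]
with the parameters below.
The last row gives the ratio of the two roots of $1-c_1z+c_2z^2$, up to inversion.
\[
\begin{array}{c|cccccc}
 &\mathsf a&\mathsf b&\mathsf c&\mathsf d&\mathsf f&\mathsf g\\ \hline
c_1&7&11&10&12&9&17\\
c_0&2&3&3&4&3&6\\
c_2&-8&-1&9&32&27&72\\
\text{ratio}&-8&-\bigl(\frac{1+\sqrt5}{2}\bigr)^{10}&9&2&e^{\pi i/3}&9/8
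\end{array}
\]

\begin{Fact}[\cite{Bea, Zag, AZ}]\label{ten}
Each of the ten series is a period of a rational elliptic surface over $\PP^1$ whose singular fibers over $\CC$ are all multiplicative.
These fibers lie over $0$ and $1$ in the hypergeometric case, and over $0$ and the roots of $1-c_1z+c_2z^2$ in the sporadic case.
The local exponents are $0,0$ at these points.
At $\infty$ they are $\sigma,1-\sigma$ and $1,1$, respectively.
\end{Fact}

The Hadamard product of two such series is a period of a family of Schoen's fiber products \cite{Scho, SvS}, and satisfies a Calabi--Yau equation of order four.
Of the $55$ products, ten are hypergeometric.
By the works quoted above, such a product is thin if and only if one of its factors is $\mathsf A$.
Our first result settles the other $45$.

\begin{Thm}\label{main1}
Let $f$ be a sporadic series and let $f'$ be any of the ten series.
Then the monodromy group of $f*f'$ is a Zariski dense subgroup of an integral symplectic group of rank four.
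It is thin if $f'$ is $\mathsf C$ or $\mathsf D$.
It is arithmetic if $f'$ is $\mathsf A$, $\mathsf B$ or sporadic.
\end{Thm}

In particular, the criterion guessed in \cite{HvS} is false (Remark \ref{guess}).
We do not treat the rest of the table \cite{AESZ}, which includes Hadamard products of elliptic families with an additive fiber over $\CC^*$.
\vspace{3mm}

Part of Theorem \ref{main1} holds in any rank.
By a \emph{Lefschetz system} we mean an irreducible integral symplectic local system on $\CC^*\setminus\Sigma$ which is unipotent at $0$ and has Picard--Lefschetz monodromy at the points of the finite set $\Sigma$.
Two of them have a convolution $V*V'$, the local system of vanishing cycles of their fiber product over $\{xy=z\}$.
Precise definitions are given in Section \ref{sec2}.

\begin{Thm}\label{main2}
Let $V$ and $V'$ be Lefschetz systems whose singular sets $\Sigma$ and $\Sigma'$ have at least two points each.
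Assume that the multiplication map $\Sigma\times\Sigma'\to\CC^*$ is injective.
Then the monodromy group of $V*V'$ is arithmetic.
\end{Thm}

The twelve thin groups of Theorem \ref{main1} show that we cannot allow $|\Sigma'|=1$.

The proofs rest on the fact that the Seifert form of a convolution is the tensor product of the Seifert forms of the factors.
This produces pairs of orthogonal vanishing cycles, to which a criterion of \cite{SV} applies.
For the products with $\mathsf A$ and $\mathsf B$, such pairs are found after a descent on a Markov equation.
The thin cases are deduced from Filip's theorem.
\vspace{3mm}

The paper is organized as follows.
Section \ref{sec2} computes the monodromy of a convolution.
Section \ref{sec3} proves Theorem \ref{main2}.
Sections \ref{sec4} and \ref{sec5} treat the arithmetic and the thin cases of Theorem \ref{main1}.
Appendix \ref{appA} contains nine short calculations used in Section \ref{sec4}, all of which can be checked by hand.

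\section{Lefschetz systems and their convolution}\label{sec2}
In this section we describe the monodromy of a convolution in terms of the vanishing cycles of its factors.
For a vector $u$ in a real symplectic space we write
\[
T_u(x)=x+\pr ux u .
\]

\subsection{Lefschetz systems}
Let $\Sigma\subset\CC^*$ be a set of $\mu\geq1$ points.
A \emph{Lefschetz system} with singular set $\Sigma$ is an irreducible real local system $V$ on $\CC^*\setminus\Sigma$, with a flat lattice and a flat symplectic form which is rational on the lattice, such that
\begin{enumerate}
\item the monodromy around $0$ is unipotent;
\item the counterclockwise monodromy around each point of $\Sigma$ is $T_\delta$ for some $\delta\neq0$.
\end{enumerate}
The vector $\delta$ is a real multiple of a lattice vector.
For example, the first homology of a non-isotrivial elliptic surface with only multiplicative singular fibers over $\CC$ is a Lefschetz system, for the appropriate sign of the intersection form.
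At a fiber of type $\mathrm I_n$, the vector $\delta$ is $\sqrt n$ times the vanishing cycle.

We work in the plane of $\xi=\log x$.
Fix a general direction $\nu$ close to $-1$, and draw the ray of direction $\nu$ from every logarithm of a point of $\Sigma$.
Number these logarithms $\xi_i$ $(i\in\ZZ)$ according to the order of the rays from bottom to top, so that $\xi_{i+\mu}=\xi_i+2\pi i$.
We identify $V$ with its space of flat sections over $\operatorname{Re}\xi\ll0$.
The $i$-th ray gives a vector $\delta_i\in V$, unique up to sign.
If $t$ is the clockwise monodromy around $x=0$, we may arrange $\delta_{i+\mu}=t\delta_i$.
The $\delta_i$ span $V$ by irreducibility.
The \emph{Seifert form} is
\[
S_{ik}=\begin{cases}\pr{\delta_i}{\delta_k}&(i<k),\\ 1&(i=k),\\ 0&(i>k).\end{cases}
\]

\subsection{Vanishing cycles of a convolution}
Let $V'$ be a second Lefschetz system, with data $\Sigma',\mu',\xi'_j,\delta'_j,t',S'$ defined by the same direction $\nu$.
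For $z\in\CC^*\setminus\Sigma\Sigma'$, put
\[
U_z=\CC^*\setminus(\Sigma\cup z/\Sigma'),\qquad \mathbb L_z=V(x)\otimes V'(z/x).
\]
Let $H_z$ be the image of $H_1(U_z,\mathbb L_z)$ in locally finite homology.
By Poincar\'e duality, the intersection form makes $H_z$ a symplectic space.
These spaces form a local system $H$ with a flat lattice.

Let $w=\log z$ with $\operatorname{Re}w\ll0$.
In the $\xi$-plane, the punctures $\xi_i$ lie on the right.
The punctures $w-\xi'_j$ lie on the left, ordered from top to bottom.
Start at $\xi_i$, follow its ray to a vertical line between the two groups, move along this line, and follow the ray of $w-\xi_j'$ to that point.
With the coefficient $\delta_i\otimes\delta'_j$, this arc is a locally finite cycle $e_{ij}$.

It belongs to $H_z$.
Indeed, choose $a\in V$ with $\pr{\delta_i}a=1$, so that $T_{\delta_i}a-a=\delta_i$.
Then the initial piece of the arc can be replaced by a small counterclockwise loop around $\xi_i$ with initial coefficient $a\otimes\delta'_j$.
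The other end is treated in the same way.

\begin{Prop}\label{conv}
Let $t$ also denote the clockwise monodromy of $H$ around $z=0$.
For a suitable choice of the sign of the intersection form, the following hold.
\begin{enumerate}
\item $te_{ij}=e_{i+\mu,j}=e_{i,j+\mu'}$.
\item We have
\begin{equation}\label{gram}
\pr{e_{ij}}{e_{kl}}=\sum_{n\in\ZZ}\bigl(S_{i,k+n\mu}\,S'_{j,l-n\mu'}-S_{k+n\mu,i}\,S'_{l-n\mu',j}\bigr).
\end{equation}
\item Let $w_0$ be a logarithm of a point of $\Sigma\Sigma'$.
The monodromy around $w_0$, along the ray of direction $\nu$, is the product of the $T_{e_{ij}}^{\,\epsilon}$ over the pairs $(i,j)$, taken modulo $(\mu,-\mu')$, with $\xi_i+\xi'_j=w_0$.
Here $\epsilon=\pm1$ is a universal sign.
\end{enumerate}
\end{Prop}

\begin{proof}
Assertion (1) follows by translating $w$ and $\xi$ by $2\pi i$.

For (2), we compute in the $\xi$-plane and then sum over the deck transformations.
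By skew-symmetry we may assume $i\leq k$, and $j\leq l$ if $i=k$.
If $i<k$ and $j>l$, the arcs can be made disjoint.
If $i<k$ and $j<l$, then $e_{ij}$ crosses $e_{kl}$ once, from below to above.
We choose the sign of the form so that this crossing contributes $\pr{\delta_i}{\delta_k}\pr{\delta'_j}{\delta'_l}$.

If $i=k$ and $j<l$, then $e_{ij}$ lies above $e_{il}$.
The small loop which replaces the initial piece of $e_{ij}$ crosses $e_{il}$ once, from above to below, with coefficient $a\otimes\delta'_j$.
It contributes
\[
-\pr a{\delta_i}\pr{\delta'_j}{\delta'_l}=\pr{\delta'_j}{\delta'_l}.
\]
The case $i<k$, $j=l$ follows from the symmetry $\xi\mapsto w-\xi$, and an arc has zero intersection with itself.
In every case the result is $S_{ik}S'_{jl}-S_{ki}S'_{lj}$, which gives \eqref{gram}.

For (3), let $w$ lie on the ray $\xi_i+\xi'_j+\RR_{>0}\nu$.
Then $e_{ij}$ is the straight segment from $\xi_i$ to $w-\xi'_j$.
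It meets no other puncture because $\nu$ is general, and it shrinks to a point as $w\to w_0$.
When $w$ goes around $w_0$, its endpoints make a full turn inside a small disc $D$.
Different colliding pairs give disjoint discs, so we consider one of them.

Any cycle may be assumed to meet $D$ in arcs which separate the two punctures.
The full turn replaces such an arc, with coefficient $a\otimes b$, by a loop around both punctures, followed by the arc, followed by a loop in the opposite direction.
The difference of the new and the old chain is a cycle in $D$.
As a locally finite cycle it is homologous to the segment between the punctures, with coefficient equal to its total flux across a line separating them.
Take this line slightly to one side of the arc.
There are four crossings, and they give
\[
\pm\bigl(1-T_{\delta_i}\otimes1-1\otimes T_{\delta'_j}+T_{\delta_i}\otimes T_{\delta'_j}\bigr)(a\otimes b)
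=\pm\pr{\delta_i}a\pr{\delta'_j}b\,\delta_i\otimes\delta'_j .
\]
The right hand side is unchanged if both transvections are inverted, and the sign depends only on orientations.
Up to such a sign, $\pr{\delta_i}a\pr{\delta'_j}b$ is the intersection number of $e_{ij}$ with the arc.
This proves (3).
\end{proof}

The monodromy group of $H$ is generated by $t$ and the transformations in (3).
Hence it preserves the span $N$ of the $e_{ij}$, which is a rational subspace.
We define
\[
V*V'=N/(N\cap N^\perp).
\]

\begin{Rem}
Formula \eqref{gram} is a multiplicative version of Gabrielov's formula for a sum of two singularities \cite{Gab}.
For elliptic surfaces, the $e_{ij}$ come from the matching spheres in fiber products used in \cite{STY}; see \cite{PP} for an algorithmic treatment.
Fiber products are expected to be mirror to linear sections of projective joins \cite{Ino}.
On that side, \eqref{gram} corresponds to the tensor product description of the Lefschetz center of a categorical join \cite{KP}.
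\end{Rem}

\subsection{Zariski density}
Let $m$ and $m'$ be the sizes of the largest Jordan blocks of $t$ on $V$ and of $t'$ on $V'$.

\begin{Lem}\label{growth}
On $V*V'$ we have $(t-1)^{m+m'}=0$ and
\begin{equation}\label{top}
\pr{e_{ij}}{(t-1)^{m+m'-1}e_{kl}}=\pr{\delta_i}{(t-1)^{m-1}\delta_k}\,\pr{\delta'_j}{(t'-1)^{m'-1}\delta'_l}.
\end{equation}
In particular $\dim V*V'\geq4$.
\end{Lem}

\begin{proof}
For $n\gg0$, formula \eqref{gram} gives
\begin{equation}\label{cauchy}
\pr{e_{ij}}{t^ne_{kl}}=\sum_{a+b=n}S_{i,k+a\mu}\,S'_{j,l+b\mu'}.
\end{equation}
The sequence $S_{i,k+a\mu}$ vanishes for $a\ll0$.
For $a\gg0$ it is a polynomial of degree at most $m-1$, whose coefficient of $a^{m-1}/(m-1)!$ is $\pr{\delta_i}{(t-1)^{m-1}\delta_k}$.
The same holds for $S'$.
So \eqref{cauchy} is eventually a polynomial of degree at most $m+m'-1$, whose difference of order $m+m'-1$ is the right hand side of \eqref{top}.
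Since $t$ is invertible and finitely many $e_{ij}$ span $V*V'$, the first two assertions follow.

Thus $t$ has a Jordan block of size $m+m'$.
If $m+m'\geq3$, the dimension, being even, is at least $4$.
If $m=m'=1$, then $t-1$ has rank $\dim V\cdot\dim V'\geq4$ by \eqref{top}.
\end{proof}

\begin{Prop}\label{dense}
The vectors $e_{ij}$ are nonzero in $V*V'$.
Any subgroup of $\Sp(V*V')$ which contains a nontrivial power of every $T_{e_{ij}}$ is Zariski dense.
\end{Prop}

\begin{proof}
Consider a family of vectors which spans a symplectic space and is permuted by a unipotent symplectic map.
Join two of the vectors if they are not orthogonal.
The connected components of nonzero vectors span finitely many mutually orthogonal nondegenerate subspaces.
A unipotent map which permutes finitely many subspaces preserves each of them.

Applied to the irreducible system $V$, this shows that the graph of the $\delta_i$ is connected.
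For $V*V'$, color the pair $(i,j)$ by the component of $e_{ij}$, using one extra color for the zero vectors.
Then $(i,j)$ and $(i+\mu,j)$ have the same color.

Fix $j$, and suppose that the color of $(i,j)$ depends on $i$.
Choose $i<k$ with different colors and $\pr{\delta_i}{\delta_k}\neq0$, such that $k-i$ is minimal.
By \eqref{gram},
\[
\pr{e_{ij}}{e_{kj}}=\sum_{n\geq0}S_{i,k-n\mu}\,S'_{j,j+n\mu'}.
\]
For $n\geq1$ the index $k-n\mu$ has the color of $k$, so $S_{i,k-n\mu}=0$ by minimality.
Hence $\pr{e_{ij}}{e_{kj}}=\pr{\delta_i}{\delta_k}\neq0$, a contradiction.
By symmetry the color does not depend on $j$ either.
As $V*V'\neq0$, the $e_{ij}$ are nonzero and their graph is connected.

The Lie algebra of the Zariski closure contains the maps $x\mapsto\pr{e_{ij}}xe_{ij}$, and these act irreducibly by connectedness.
An irreducible Lie subalgebra of $\mathfrak{sp}$ generated by maps of this form is all of $\mathfrak{sp}$ \cite[Lemme 5.11]{Del}.
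\end{proof}

\section{Arithmeticity of convolutions}\label{sec3}

\subsection{Orthogonal transvections}
Let $\Gamma$ be a Zariski dense subgroup of an integral symplectic group acting on a lattice of rank at least four.
We use the following theorem.

\begin{Thm}[{Singh--Venkataramana \cite[Theorem 1.2]{SV}}]\label{SVthm}
Assume that $\Gamma$ contains three transvections whose directions span a three dimensional space $W$ on which the form is not zero.
Assume that their restrictions to $W$ generate a group containing a nontrivial element of the unipotent radical of the symplectic group of $W$.
Then $\Gamma$ is arithmetic.
\end{Thm}

Let $\Delta$ be the set of nonzero real vectors $u$ with $T_u\in\Gamma$.
It is stable under $\Gamma$ and under $u\mapsto-u$.
Each of its elements is a real multiple of a rational vector.
For $u,v\in\Delta$, the number $\pr uv^2=\operatorname{tr}(1-T_uT_v)$ is an integer.
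The second case of the next lemma is essentially contained in \cite{SV}.

\begin{Lem}\label{crit}
Assume that $\Delta$ contains two linearly independent vectors $u,v$ with $\pr uv=0$, or with $|\pr uv|\in\{1,2\}$.
Then $\Gamma$ is arithmetic.
\end{Lem}

\begin{proof}
Suppose that $\pr uv=0$.
By Zariski density there is $r\in\Delta$ such that $a=\pr ur$ and $b=\pr vr$ are nonzero.
The span $W$ of $u,v,r$ is three dimensional, with radical spanned by $bu-av$.
The element $T_u^{\,b^2}T_v^{-a^2}$ fixes $u$ and $v$, and sends $r$ to $r+ab(bu-av)$.
So Theorem \ref{SVthm} applies.

Suppose that $c=\pr uv$ is $\pm1$ or $\pm2$.
In the basis $u,v$, the transvections $T_u,T_v$ are
$\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-c&1\end{smallmatrix}\right)$,
and they act trivially on the orthogonal complement.
They generate a subgroup of finite index in $\mathrm{SL}_2(\ZZ)$.
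Hence every nonzero vector of $\QQ u+\QQ v$ has a multiple in $\Delta$.
Choose $r\in\Delta$ outside the span of $u$ and $v$.
Since $cu=(T_u-1)v$, the vectors $u$ and $v$ become rational after division by the same real number.
So some nonzero vector of $\QQ u+\QQ v$ is orthogonal to $r$, and the first case applies.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By Proposition \ref{conv}, all $e_{ij}$ lie in $\Delta$.
By Proposition \ref{dense}, the monodromy group is Zariski dense.
Suppose that it is not arithmetic.
By Lemma \ref{crit}, any two orthogonal elements of $\Delta$ are then proportional.

Put $k=i+1$, $l=j+1$, $c=\pr{\delta_i}{\delta_k}$ and $c'=\pr{\delta'_j}{\delta'_l}$.
Since $\mu,\mu'\geq2$, only the term $n=0$ of \eqref{gram} contributes to the pairings among $e_{ij},e_{kj},e_{il},e_{kl}$.
We obtain
\begin{equation}\label{square}
\begin{gathered}
\pr{e_{ij}}{e_{kj}}=\pr{e_{il}}{e_{kl}}=c,\qquad \pr{e_{ij}}{e_{il}}=\pr{e_{kj}}{e_{kl}}=c',\\
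\pr{e_{ij}}{e_{kl}}=cc',\qquad \pr{e_{il}}{e_{kj}}=0 .
\end{gathered}
\end{equation}
By the last equality, the line $\RR e_{ij}$ depends only on $i+j$.
We denote it by $L_{i+j}$.
Moreover $T_{e_{il}}^{-1}e_{kl}=e_{kl}-c\,e_{il}$ lies in $\Delta$ and is orthogonal to $e_{ij}$.
So it spans $L_{i+j}$.
It follows that $L_n+L_{n+1}=L_{n+1}+L_{n+2}$ for all $n$.
Hence all $e_{ij}$ lie in one plane, which contradicts Lemma \ref{growth}.
\qed
\vspace{3mm}

If the multiplication on $\Sigma\times\Sigma'$ is injective, the results of Section \ref{sec2} show that $V*V'$ is again a Lefschetz system, possibly after changing the sign of its form.
Its singular set is $\Sigma\Sigma'$.
We may therefore iterate, and we obtain arithmetic groups of unbounded rank.

\begin{Cor}
Let $V_1,\dots,V_k$ $(k\geq2)$ be the Lefschetz systems of non-isotrivial elliptic surfaces with only multiplicative singular fibers over $\CC$.
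Assume that $|\Sigma_1|,|\Sigma_2|\geq2$ and that the multiplication on $\Sigma_1\times\dots\times\Sigma_k$ is injective.
Then $V_1*(V_2*(\cdots*V_k))$ has rank at least $k$ and has arithmetic monodromy.
\end{Cor}

\section{Arithmetic Hadamard products}\label{sec4}
From now on, $V$ and $V'$ are the Lefschetz systems of two of the ten series $f$ and $f'$, and $\Gamma$ is the monodromy group of $H$.

\subsection{The monodromy of a Hadamard product}
The fiber over $0$ is multiplicative, so $t^{-1}=T_{\delta_*}$ on $V$ for some $\delta_*\neq0$.
Put $r_i=\pr{\delta_*}{\delta_i}$, and choose the signs of the $\delta_i$ so that $r_i\geq0$.
Then
\begin{equation}\label{ell}
\pr{\delta_i}{t^n\delta_k}=\pr{\delta_i}{\delta_k}+n\,r_ir_k .
\end{equation}
The monodromy along a large circle is $T_{\delta_*}T_{\delta_\mu}\cdots T_{\delta_1}$.

For a hypergeometric series its trace is $2-r_1^2=2\cos2\pi\sigma$.
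So the number $d=r_1^2$ equals $4,3,2,1$ for $\mathsf A,\mathsf B,\mathsf C,\mathsf D$, respectively.

For a sporadic series, put $\alpha=r_1$, $\beta=r_2$ and $\gamma=\pr{\delta_1}{\delta_2}$.
The trace is $2-\alpha^2-\beta^2-\gamma^2+\alpha\beta\gamma$, and it equals $2$.
Thus
\begin{equation}\label{markov}
\alpha^2+\beta^2+\gamma^2=\alpha\beta\gamma,\qquad \alpha^2,\beta^2,\gamma^2\in\ZZ,\qquad \alpha,\beta,\gamma>0,
\end{equation}
where positivity follows from irreducibility.
We put $\gamma'=\alpha\beta-\gamma$, which is $\pr{\delta_0}{\delta_1}$ by \eqref{ell}.
The identities
\[
\gamma+\gamma'=\alpha\beta,\qquad \gamma\gamma'=\alpha^2+\beta^2
\]
will be used without further mention.

\begin{Prop}\label{ident}
The local system $H$ has rank four and equals $V*V'$.
The map $t$ is maximally unipotent, and the $t$-orbit of any $e_{ij}$ spans $H$.
If $f\neq f'$, then all $e_{ij}$ lie in $\Delta$.
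If $f=f'$, then $e_{ij}\in\Delta$ for $i\equiv j \pmod\mu$, and $\sqrt2\,e_{ij}\in\Delta$ otherwise.
The group $\Gamma$ is Zariski dense, and it is the monodromy group of $f*f'$.
\end{Prop}

\begin{proof}
The system $\mathbb L_z$ has no invariant vector, because $V$ and $V'$ are irreducible and have their singularities at different points.
By the Euler characteristic formula for parabolic cohomology,
\[
\dim H=\sum_p\bigl(4-\dim\mathbb L_z^{\,p}\bigr)-8,
\]
where $p$ runs over the punctures of $U_z$ and $\mathbb L_z^{\,p}$ is the space of local invariants.
Each point of $\Sigma$ contributes $2$.
The point $x=\infty$ contributes $4$ if $f$ is hypergeometric and $2$ if $f$ is sporadic.
So $\Sigma\cup\{\infty\}$ contributes $6$, and so does $z/\Sigma'\cup\{0\}$.
Hence $\dim H=4$, and $H=V*V'$ by Lemma \ref{growth}.
By \eqref{top} and \eqref{ell},
\begin{equation}\label{rank}
\pr{e_{ij}}{(t-1)^3e_{kl}}=r_ir'_j\,r_kr'_l\neq0 .
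\end{equation}
This proves the assertions on $t$.

The ratios listed in Section \ref{sec1} are distinct, even up to inversion.
So the multiplication on $\Sigma\times\Sigma'$ is injective unless $f=f'$ is sporadic.
In that case the ratio is not $-1$, and the only coincidence is $s_1s_2=s_2s_1$, where $\Sigma=\{s_1,s_2\}$.
Formula \eqref{gram} is then symmetric in the two factors, and $t^ne_{11}=e_{1+2n,1}=e_{1,1+2n}$.
So $e_{12}$ and $e_{21}$ have the same pairing with every $t^ne_{11}$, and therefore they are equal.
The monodromy at $s_1s_2$ is thus $T_{e_{12}}^{\pm2}$.
This proves the assertions on $\Delta$, and Zariski density follows from Proposition \ref{dense}.

Let $\omega,\omega'$ be the relative $1$-forms with periods $f,f'$, and put
\[
\Omega_z=\omega(x)\wedge\omega'(z/x)\wedge dx/x .
\]
The kernel of $H_1(U_z,\mathbb L_z)\to H_z$ is spanned by small loops around the punctures with invariant coefficients.
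The integral of $\Omega_z$ over such a loop vanishes by Fact \ref{ten}.
Indeed, the corresponding combination of products of periods is holomorphic at a puncture in $\CC^*$, and it tends to zero at $x=0$ and $x=\infty$.
So integration maps $H_\CC$ equivariantly to germs of functions of $z$.
The image contains
\[
(f*f')(z)=\frac1{2\pi i}\oint f(x)f'(z/x)\,\frac{dx}x .
\]
Since $H_\CC$ is irreducible, it is isomorphic to the span of the branches of $f*f'$.
\end{proof}

\subsection{Products of two sporadic series}
\begin{Prop}\label{sporadic}
If $f$ and $f'$ are sporadic, then $\Gamma$ is arithmetic.
\end{Prop}

\begin{proof}
For $f\neq f'$ this follows from Theorem \ref{main2}.
Let $f=f'$, and put $u=T_{e_{11}}e_{01}=e_{01}-\gamma'e_{11}$.
Then $\sqrt2\,u$ and $\sqrt2\,e_{12}$ lie in $\Delta$, and they are orthogonal by \eqref{square}.

By \eqref{rank}, there is a linear form on $H$ sending $e_{ij}$ to $r_ir_j$.
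Its values on $u$ and $e_{12}$ are $\alpha(\beta-\alpha\gamma')$ and $\alpha\beta$.
The values of $\pr{e_{11}}{\cdot}$ are $-\gamma'$ and $\gamma$.
The determinant of these four values is
\[
\alpha\beta(\gamma+\gamma')-\alpha^2\gamma\gamma'=-\alpha^4\neq0 .
\]
So $u$ and $e_{12}$ are independent, and Lemma \ref{crit} applies.
\end{proof}

\subsection{Products with $\mathsf A$ and $\mathsf B$}
Let $f$ be sporadic and let $f'$ be hypergeometric with invariant $d$.
Let $(\alpha,\beta,\gamma)$ be any solution of \eqref{markov}.
We say that a pair $x,y\in\Delta$ has \emph{type} $(\alpha,\beta,\gamma)$ if for all $k\in\ZZ$
\[
\pr x{t^kx}=p_\alpha(k),\qquad \pr y{t^ky}=p_\beta(k),\qquad \pr x{t^ky}=q(k),
\]
where
\begin{equation}\label{pq}
\begin{aligned}
p_\alpha(k)&=(\alpha^2+d)k+d\alpha^2\,\frac{k^3-k}6,\\
q(k)&=\gamma+\alpha\beta k+d\gamma\,\frac{k(k+1)}2+d\alpha\beta\,\frac{k^3-k}6 .
\end{aligned}
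\end{equation}
The pair $e_{1,0},e_{2,0}$ has the type attached to $f$ in the previous subsections.
For $k\gg0$ this follows from \eqref{cauchy} and \eqref{ell}, since $S'_{0,0}=1$ and $S'_{0,b}=bd$ for $b\geq1$.
It then holds for all $k$, because both sides are polynomials.

\begin{Lem}\label{descent}
There is a pair in $\Delta$ of type $(\alpha,\beta,\gamma)$, where $(\alpha^2,\beta^2,\gamma^2)$ is a permutation of one of
\[
(5,20,25),\qquad(6,12,18),\qquad(8,8,16),\qquad(9,9,9).
\]
\end{Lem}

\begin{proof}
Let $x,y$ have type $(\alpha,\beta,\gamma)$.
Note that $\gamma x-y=-T_x^{-1}y$ and $\gamma y-x=-T_yx$ lie in $\Delta$.
Substituting in \eqref{pq}, and using $\pr y{t^kx}=-q(-k)$, we find that the pairs
\[
(y,tx),\qquad(\gamma x-y,\,x),\qquad(y,\,\gamma y-x)
\]
have the types
\[
(\beta,\alpha,\alpha\beta-\gamma),\qquad(\alpha\gamma-\beta,\alpha,\gamma),\qquad(\beta,\beta\gamma-\alpha,\gamma).
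\]
These again satisfy \eqref{markov}.
The rest is the usual Markov descent (cf.\ \cite{KN}).

Choose a pair for which $\alpha^2+\beta^2+\gamma^2$ is minimal, and let $a\leq b\leq c$ be the three squares.
Then $(a+b+c)^2=abc$, and minimality gives $c\leq a+b$.
The function $(a+b+c)^2/c$ is decreasing in $c$ on $[b,a+b]$, so
\[
4(a+b)\leq ab\leq(a+2b)^2/b .
\]
This leaves for $(a,b)$ only
\[
(5,20),\ (5,21),\ (6,12),\ (6,13),\ (7,10),\ (8,8),\ (8,9),\ (9,9).
\]
The discriminant $ab(ab-4a-4b)$ of the equation for $c$ must be a square.
This gives the four triples in the statement.
\end{proof}

\begin{Lem}\label{rotate}
Assume that $\Delta$ contains a pair of type $(\alpha,\beta,\gamma)$.
Then it contains sequences $v_k,w_k$ $(k\in\ZZ)$ such that
\[
v_{k+1}+v_{k-1}=(d-2)v_k,\qquad w_{k+1}+w_{k-1}=(d-2)w_k,
\]
and
\begin{equation}\label{vw}
\begin{gathered}
\pr{v_k}{v_{k+1}}=\alpha^2-d,\qquad\pr{w_k}{w_{k+1}}=\beta^2-d,\\
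\pr{v_k}{w_k}=\gamma,\qquad\pr{v_k}{w_{k+1}}=\gamma' .
\end{gathered}
\end{equation}
The vectors $v_0,w_0,v_1,w_1$ form a basis of $H$.
\end{Lem}

\begin{proof}
Let $x,y$ be such a pair, and write $x_k=t^kx$ and $y_k=t^ky$.
From \eqref{pq} we compute
\begin{align*}
p_\alpha(k+1)-2p_\alpha(k)+p_\alpha(k-1)&=d\alpha^2k,\\
\gamma'q(k)+\gamma q(k-1)&=\beta^2p_\alpha(k)+d\alpha^2k .
\end{align*}
The $x_k$ span $H$, since $p_\alpha$ has degree three.
Therefore
\begin{equation}\label{koszul}
x_1+x_{-1}+(\beta^2-2)x_0-\gamma'y_0-\gamma y_{-1}=0 .
\end{equation}
The same relation for the pair $(y_{-1},x_0)$, which has type $(\beta,\alpha,\gamma')$, reads
\begin{equation}\label{koszul2}
y_0+y_{-2}+(\alpha^2-2)y_{-1}-\gamma x_0-\gamma'x_{-1}=0 .
\end{equation}
Put $g=T_x^{-1}T_y^{-1}t\in\Gamma$.
Then
\begin{align*}
gx_0&=x_1-\gamma'y_0+(\beta^2-d)x_0, & g^{-1}x_0&=x_{-1}-\gamma y_{-1},\\
g^{-1}y_{-1}&=y_{-2}-\gamma'x_{-1}+(\alpha^2-d)y_{-1}, & gy_{-1}&=y_0-\gamma x_0 .
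\end{align*}
By \eqref{koszul} and \eqref{koszul2}, the operator $g+g^{-1}+d-2$ kills $x_0$ and $y_{-1}$.
So the sequences
\[
v_k=(-g)^{k+1}y_{-1},\qquad w_k=(-g)^kx_0
\]
satisfy the recurrences.
The pairings \eqref{vw} do not depend on $k$, and they are read off from
\[
v_{-1}=y_{-1},\quad v_0=\gamma x_0-y_0,\quad w_{-1}=\gamma y_{-1}-x_{-1},\quad w_0=x_0 .
\]
The recurrence gives
\begin{equation}\label{wv}
\pr{w_0}{v_1}=\gamma'-(d-2)\gamma .
\end{equation}
Hence the Pfaffian of the Gram matrix of $v_0,w_0,v_1,w_1$ is
\[
\gamma^2-(\alpha^2-d)(\beta^2-d)+\gamma'\bigl(\gamma'-(d-2)\gamma\bigr)=-d^2\neq0 .\qedhere
\]
\end{proof}

\begin{Prop}\label{AB}
If $f$ is sporadic and $f'$ is $\mathsf A$ or $\mathsf B$, then $\Gamma$ is arithmetic.
\end{Prop}

\begin{proof}
Here $d=4$ or $3$.
Apply Lemma \ref{rotate} to the pair given by Lemma \ref{descent}.
Replacing $(v_k,w_k)$ by $(w_{-k},v_{-k})$ and changing the sign of the form exchanges $\alpha$ and $\beta$ in \eqref{vw}, and does not change $\Delta$.
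So we may order $\alpha$ and $\beta$ as we like, and there are nine cases for each $d$.

Put $\lambda=\gamma'/\gamma=(\alpha^2+\beta^2)/\gamma^2$.
If $\alpha^2-d$ is $1$ or $2$, Lemma \ref{crit} applies to $v_0,v_1$.
If $\lambda=d-2$, it applies to $w_0,v_1$ by \eqref{wv}.
These cases are indicated by the relevant pair in the following table.
\[
\begin{array}{ccc|cc}
\hline
\{\alpha^2,\beta^2\}&\gamma^2&\lambda&d=4&d=3\\ \hline
\{5,20\}&25&1&v_0,v_1&v_0,v_1\\
\{5,25\}&20&3/2&v_0,v_1&v_0,v_1\\
\{20,25\}&5&9&(1)&(5)\\
\{6,12\}&18&1&v_0,v_1&w_0,v_1\\
\{6,18\}&12&2&v_0,v_1&(6)\\
\{12,18\}&6&5&(2)&(7)\\
\{8,8\}&16&1&(3)&w_0,v_1\\
\{8,16\}&8&3&(4)&(8)\\
\{9,9\}&9&2&w_0,v_1&(9)\\ \hline
\end{array}
\]
In each numbered case, the item of Appendix \ref{appA} with that number gives a pair to which Lemma \ref{crit} applies.
\end{proof}

\begin{Rem}\label{guess}
Let $x$ be the normalized vanishing cycle at the conifold point nearest to $0$, and write $\pr x{t^nx}=Kn+D(n^3-n)/6$.
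The numbers $(D,K)$ are the invariants $(d,k)$ of \cite{HvS}.
The guess made there is that the monodromy is thin if $7K-2D>24$ and arithmetic if $7K-2D<24$.
For $\mathsf b*\mathsf B$, say, \eqref{pq} gives $(D,K)=(3r^2,r^2+3)$, where $r$ is an entry of a solution of \eqref{markov}.
Every such entry exceeds $2$, so $7K-2D=r^2+21>24$.
The group is nevertheless arithmetic.
\end{Rem}

\section{Thin Hadamard products}\label{sec5}
In this section we finish the proof of Theorem \ref{main1} by means of the following result.

\begin{Thm}[{Filip \cite[Theorem 2 and Corollary 3]{Fil}}]\label{filip}
Let $Y$ be a hyperbolic Riemann surface of finite area.
Consider a polarized real variation of Hodge structure on $Y$ with Hodge numbers $(1,1,1,1)$ and unipotent monodromy at the cusps.
Assume that the component
\begin{equation}\label{higgs}
\mathcal H^{2,1}\longrightarrow\mathcal H^{1,2}\otimes\Omega^1_{\overline Y}(\log)
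\end{equation}
of the Higgs field of the Deligne extension is an isomorphism.
Then the monodromy group acts properly discontinuously on a nonempty open subset of the real Lagrangian Grassmannian.
In particular, it is not a lattice in $\Sp_4(\RR)$.
\end{Thm}

\begin{Prop}\label{CD}
If $f$ is sporadic and $f'$ is $\mathsf C$ or $\mathsf D$, then $\Gamma$ is thin.
\end{Prop}

\begin{proof}
The dual of $H_z$ is the parabolic cohomology of $\mathbb L_z^\vee$.
So $H^\vee\cong H$ carries a polarized variation of Hodge structure of weight $3$, with types $(p,3-p)$ for $0\leq p\leq3$ \cite{Zuc, Sai}.
Since $t$ is maximally unipotent, its Hodge numbers are $(1,1,1,1)$ \cite{Sch}.
By Fact \ref{ten} the holomorphic form $\Omega_z$ is square integrable, so its class lies in $F^3$.

The recurrences for $f$ and $f'$ show that $f*f'$ is annihilated by
\begin{align*}
\theta^4&-z(\theta+\sigma)(\theta+1-\sigma)(c_1\theta^2+c_1\theta+c_0)\\
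&+c_2z^2(\theta+\sigma)(\theta+1-\sigma)(\theta+1+\sigma)(\theta+2-\sigma),
\end{align*}
where $\theta=z\,d/dz$.
By Proposition \ref{ident}, the periods of $\Omega_z$ are exactly the solutions of this operator.
Its singular points are $0$, $\infty$ and the two roots $s_1,s_2$ of $1-c_1z+c_2z^2$.
We examine \eqref{higgs} at each point of $\PP^1$.

At a regular point the Wronskian does not vanish, so $\Omega_z$ and its first three derivatives form a basis.
By Griffiths transversality, all components of the Higgs field are isomorphisms there.

At a unipotent singular point, the residue of the Higgs field is induced by the logarithm of the monodromy, acting on the graded pieces of the limit Hodge filtration \cite{Sch}.
At $0$ this logarithm is maximally nilpotent, and at $s_1,s_2$ it has rank one.
In both cases it maps the piece of type $(2,2)$ of the limit mixed Hodge structure isomorphically onto the piece of type $(1,1)$.
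So \eqref{higgs} is an isomorphism at these three points.

It remains to consider $\infty$.
We have $\sigma=1/(2N)$ with $N=2$ or $3$.
The exponents are $\sigma,1-\sigma,1+\sigma,2-\sigma$.
The middle term of the operator vanishes at $\theta=-\sigma$ and at $\theta=\sigma-1$, so the Frobenius method produces no logarithm.
Put $z=u^{-N}$, and twist the pull-back of $H$ by the real rank one local system of $u^{1/2}$.
The periods of $u^{-1/2}\Omega$ are then holomorphic at $u=0$, with orders of vanishing
\[
0,\quad N-1,\quad N,\quad 2N-1 .
\]
Having trivial local monodromy, the twisted variation extends over $u=0$ \cite{Sch}.
By continuity its Hodge filtration is the osculating flag of the period curve.
The order of vanishing of the middle component of the Higgs field is one less than the difference of the two middle orders above.
This is $N-(N-1)-1=0$, so the component is an isomorphism at $u=0$.

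We have obtained a variation on the $u$-line with cusps at $u=\infty$ and at the $2N$ points over $s_1,s_2$.
Let $Y$ be its double cover branched at $u=\infty$ and at one other cusp.
Then all cusp monodromies are unipotent, and the hypothesis of Theorem \ref{filip} holds.
Up to $\pm1$, the monodromy group over $Y$ is a subgroup of finite index in $\Gamma$.
Hence $\Gamma$ is not a lattice.
\end{proof}

Theorem \ref{main1} follows from Propositions \ref{ident}, \ref{sporadic}, \ref{AB} and \ref{CD}.

\begin{Rem}
The four thin hypergeometric products also satisfy the hypothesis of Theorem \ref{filip} after a finite cover \cite{Fil}.
Among the $55$ Hadamard products, Filip's sufficient condition for thinness is therefore also necessary.
\end{Rem}

\appendix
\section{Lists of vanishing cycles}\label{appA}
We keep the notation of the proof of Proposition \ref{AB}, and put
\[
P=\alpha^2-d,\qquad Q=\beta^2-d,\qquad n=\gamma^2,\qquad \kappa=\lambda-d+2 .
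\]
For $r\in H$, let $X_k=\pr{v_k}r$ and $Y_k=\pr{w_k}r/\gamma$.
These sequences satisfy the recurrence of Lemma \ref{rotate}.
We represent $r$ by $(X_0,Y_0,X_1,Y_1)$.
By \eqref{vw} and \eqref{wv},
\begin{align*}
v_0&=(0,-1,-P,-\lambda), & \gamma w_0&=(n,0,-\kappa n,-Q),\\
v_1&=(P,\kappa,0,-1), & \gamma w_1&=(\lambda n,Q,n,0).
\end{align*}
The transvections act by
\[
T_{v_k}^{\,m}r=r+mX_k\,v_k,\qquad T_{w_k}^{\,m}r=r+mY_k\,(\gamma w_k).
\]
An arrow labelled $u$ or $u^m$ means that $T_u$ or $T_u^m$ is applied.
Every list starts from $-v_0$, so all its terms lie in $\Delta$.
When the final pairing is zero, we also give the other vector, which is visibly not proportional to the last term.

\subsection{The case $d=4$}\mbox{}

\noindent(1) $(P,Q,n,\lambda)=(16,21,5,9)$:
\begin{align*}
(0,1,16,9)&\st{w_0}(5,1,-19,-12)\st{v_1}(-299,-132,-19,7)\\
&\st{w_1}(16,15,16,7)\st{v_0}(16,-1,-240,-137)\\
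&\st{w_0^3}(1,-1,-135,-74).
\end{align*}
Here $X_0=1$.
\vspace{2mm}

\noindent(2) $(P,Q,n,\lambda)=(14,8,6,5)$:
\begin{align*}
(0,1,14,5)&\st{w_0}(6,1,-4,-3)\st{v_1}(-50,-11,-4,1)\\
&\st{w_1}(-20,-3,2,1).
\end{align*}
Here $X_1=2$.
\vspace{2mm}

\noindent(3) $(P,Q,n,\lambda)=(4,4,16,1)$:
\[
(0,1,4,1)\st{w_0^{-1}}(-16,1,-12,5).
\]
Here $X_4=0$ and $v_4=(16,-1,12,-1)$.
\vspace{2mm}

\noindent(4) $(P,Q,n,\lambda)=(12,4,8,3)$:
\[
(0,1,12,3)\st{w_0}(8,1,4,-1).
\]
Here $X_2=0$ and $v_2=(24,3,12,1)$.

\subsection{The case $d=3$}\mbox{}

\noindent(5) $(P,Q,n,\lambda)=(17,22,5,9)$, so that $v_2=(17,9,17,8)$ and $\gamma w_2=(40,22,45,22)$:
\begin{align*}
(0,1,17,9)&\st{w_0}(5,1,-23,-13)\st{v_1}(-386,-183,-23,10)\\
&\st{w_1}(64,37,27,10)\st{v_2}(-565,-296,-602,-286)\\
&\st{w_2}(-165,-76,-152,-66)\st{v_2}(56,41,69,38)\\
&\st{w_2}(-64,-25,-66,-28).
\end{align*}
Here $X_2=-2$.
\vspace{2mm}

\noindent(6) $(P,Q,n,\lambda)=(3,15,12,2)$, so that $v_2=(3,2,3,1)$:
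\begin{align*}
(0,1,3,2)&\st{w_0}(12,1,-9,-13)\st{v_1}(-15,-8,-9,-4)\\
&\st{v_2}(3,4,9,2)\st{v_0}(3,1,0,-4).
\end{align*}
Here $X_1=0$ and $v_1=(3,1,0,-1)$.
\vspace{2mm}

\noindent(7) $(P,Q,n,\lambda)=(15,9,6,5)$:
\begin{align*}
(0,1,15,5)&\st{w_0}(6,1,-9,-4)\st{v_1}(-129,-35,-9,5)\\
&\st{w_1}(21,10,21,5).
\end{align*}
Here $X_2=0$ and $v_2=(15,5,15,4)$.
\vspace{2mm}

\noindent(8) $(P,Q,n,\lambda)=(13,5,8,3)$:
\begin{align*}
(0,1,13,3)&\st{w_0}(8,1,-3,-2)\st{v_1}(-31,-5,-3,1)\\
&\st{w_1}(-7,0,5,1).
\end{align*}
Here $Y_0=0$ and $\gamma w_0=(8,0,-16,-5)$.
\vspace{2mm}

\noindent(9) $(P,Q,n,\lambda)=(6,6,9,2)$, so that $\gamma w_2=(9,6,18,6)$:
\begin{align*}
(0,1,6,2)&\st{w_0}(9,1,-3,-4)\st{v_1}(-9,-2,-3,-1)\\
&\st{w_2}(0,4,15,5).
\end{align*}
Here $X_0=0$ and $v_0=(0,-1,-6,-2)$.

\end{document}
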